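# Powers of p/q modulo one: compact null sets and an exact dimension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let p > q > 1 be coprime. Kari and Kopra proved that there are arbitrarily small finite unions of intervals containing all the fractional parts of ξ(p/q)ⁿ for some ξ > 0. We replace these unions by one compact set of measure zero, which works for a set of ξ of dimension as close to 1 as we like. For s < 1, we show that the ξ whose orbit closure has dimension at most s form a set of dimension exactly max{0, s − log q / log(p/q)}. We also prove quantitative forms of both theorems of Kari and Kopra, with corresponding lower bounds.

## 1. Introduction

Fix coprime integers $p>q>1$ and put
$$\alpha=p/q,\qquad \lambda=q/p,\qquad \theta=\frac{\log q}{\log\alpha}.$$
Thus $\alpha^\theta=q$, and $\theta<1$ exactly when $p>q^2$. Let $\mathbb T=\mathbb R/\mathbb Z$, and write $|\cdot|$ for Lebesgue measure. For $S\subseteq\mathbb T$ let
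$$Z(S)=\{\xi>0:\ \xi\alpha^n \bmod 1\in S\text{ for all }n\ge0\}.$$
Let $\Omega(\xi)$ be the closure in $\mathbb T$ of $\{\xi\alpha^n \bmod 1:n\ge0\}$. We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension, with $\dim\emptyset=0$.

### Known results

Mahler [Ma] asked whether $Z([0,1/2))$ is empty for $\alpha=3/2$. To my knowledge, the best results on sets of very small or very large measure are the following.

* For $p>q^2$, Akiyama [A] found $\xi>0$ whose orbit lies in a Cantor set, building on [AFS].
* For $p>q^2$, Farhi [Fa] found finite unions of intervals $S$ of arbitrarily small measure with $Z(S)$ uncountable. He asked whether this holds for every $p/q$, and in particular for $3/2$.
* For all $p>q$, Kari and Kopra [KK] found finite unions of intervals $S$ of arbitrarily small measure with $Z(S)\ne\emptyset$. For $p\ge2q-1$ they use $N=q^{2k}$ intervals of total length at most $(q/p)^k=N^{-1/(2\theta)}$. Their $\xi$ depends on $k$, so the construction does not give an orbit closure of measure zero.
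* Kari and Kopra also proved, non-constructively, that there are finite unions of intervals $S$ of measure arbitrarily close to 1 with $Z(S)=\emptyset$. They asked for explicit examples.

### New results

The first theorem strengthens the small-set theorem of [KK] in two ways: "arbitrarily small" becomes "null", and "non-empty" becomes "of almost full dimension". It also answers Farhi's question, since a compact null set lies in finite unions of intervals of arbitrarily small measure.

**Theorem 1.** *For every $\varepsilon>0$ there is a compact set $C\subset\mathbb T$ with $|C|=0$ and $\dim_H Z(C)>1-\varepsilon$. Given a gauge function $f$ with $\log f(t)/\log t\to1$ as $t\to0$, one can also require the Hausdorff measure $\mathcal H^f(C)$ to vanish. In particular, $\{\xi>0:|\Omega(\xi)|=0\}$ has Hausdorff dimension 1.*

The second theorem determines what happens when $f$ is replaced by a power $t^s$ with $s<1$.

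**Theorem 2.** *For $0\le s<1$ let $E_s=\{\xi>0:\dim_H\Omega(\xi)\le s\}$. Then*
$$\dim_H E_s=\dim_P E_s=\max\{0,\ s-\theta\}.$$
*If $\theta<s<1$, there is a compact set $C$ with $\dim_HC=s$ and $\dim_HZ(C)=s-\theta$.*

Suppose $p<q^2$, as for $3/2$. Then $\dim_H\Omega(\xi)=1$ for all $\xi$ outside a set of packing dimension zero, although $|\Omega(\xi)|=0$ on a set of full dimension. Thus the condition $p>q^2$ of Akiyama and Farhi is a true threshold for dimension, but not for measure.

For finite unions we double the exponent of [KK]. The new exponent is optimal for sets $S$ with $\dim_HZ(S)>0$.

**Theorem 3.** *(i) For every $k\ge1$ there is a union $S$ of at most $q^k$ arcs with $|S|\le\frac{q-1}{p-q}(q/p)^k$ and $Z(S)\neq\emptyset$.*

*(ii) Let $\operatorname{conf}(N)$ be the infimum of $|S|$ over unions $S$ of at most $N$ arcs with $\dim_HZ(S)>0$. Then, for $N\ge2$ and with constants depending only on $p,q$,*
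$$N^{-1/\theta}\ll\operatorname{conf}(N)\ll N^{-1/\theta}(\log N)^{1+1/\theta}.$$

Part (i) is a short consequence of the number system of [AFS]. The main point is the lower bound in (ii).

Finally, we find the exact order of magnitude in the large-set theorem.

**Theorem 4.** *Let $\operatorname{hit}(N)$ be the infimum of $|U|$ over unions $U$ of at most $N$ arcs with $Z(\mathbb T\setminus U)=\emptyset$. As $N\to\infty$,*
$$\frac{e^{-1}\log\alpha-o(1)}{\log N}\le\operatorname{hit}(N)\le\frac{\log p+o(1)}{\log N}.$$
*The upper bound is given by explicit sets.*

This answers the question in [KK] for all $p>q$. I recall that Dubickas [D] gives explicit sets when $p/q$ is large, but I could not consult that paper. The novelty claimed in Theorem 4 is therefore the order of magnitude.

None of these theorems decides Mahler's question. The lower bounds on the size of confining sets in Theorems 2 and 3 allow a zero-dimensional set of exceptional $\xi$.

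The main tool for Theorems 2 and 3 is a $q$-adic entropy formula, proved in Section 4. Apart from textbook facts on entropy and dimension, we use two external results: a theorem of Jordan and Rapaport in Section 5, and a theorem on unavoidable sets of words in Section 6. Both are stated where they are used.

## 2. Proof of Theorem 1

If $x=\xi\alpha^n\bmod1$, then
$$p^lq^{k-l}x\equiv q^k\xi\alpha^{n+l}\pmod 1\qquad(0\le l\le k).\tag{1}$$
So one point of the orbit of $\xi$ determines a long stretch of the orbit of $q^k\xi$. A sparse constraint on the second orbit therefore confines the first to a small set. We impose such constraints for infinitely many $k$ at once, using nested intervals in the manner of Pollington [P] and de Mathan [dM].

For $t>0$ let $B(t)=\{x\in\mathbb R:\{tx\}\le1/2\}$. Its components and its gaps have length $1/(2t)$. An interval of length $\rho$ contains at least $\lfloor \rho t\rfloor-1$ components and meets at most $\rho t+2$ of them.

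**The numbers $\xi$.** Choose an integer $L$ so large that $\alpha^{L-1}\ge8$ and that $M=\lfloor\alpha^{L-1}/2\rfloor-1$ satisfies
$$\frac{\log M}{L\log\alpha}>1-\varepsilon.$$
Put $L_i=2^iL$ and $k_i=w_iL_i$ for $i\ge1$, where the positive integers $w_i$ are chosen below. For $j\ge1$ let $i=i(j)$ be the unique index with $j\equiv2^{i-1}\pmod{2^i}$, and set
$$t_j=q^{k_i}\alpha^{jL-\lfloor\theta k_i\rfloor}\in[\alpha^{jL},\alpha^{jL+1}).$$

Since $t_{j+1}/t_j\ge\alpha^{L-1}$, each component of $B(t_j)$ contains at least $M$ components of $B(t_{j+1})$. Start with one component of $B(t_1)$ in $(0,\infty)$, and at each stage keep $M$ components inside each component already kept. This defines a Cantor set $\Lambda\subset\bigcap_jB(t_j)$.

The natural measure on $\Lambda$ gives mass at most $M^{1-j}$ to any interval shorter than $1/(2t_j)$. By the mass distribution principle,
$$\dim_H\Lambda\ge\frac{\log M}{L\log\alpha}>1-\varepsilon,$$
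whatever the $w_i$ are.

**The set $C$.** For $0\le b<L_i$ put
$$C_{i,b}=\{x\in\mathbb T:\ \{p^lq^{k_i-l}x\}\le1/2\ \text{ for } l=b,\,b+L_i,\dots,b+(w_i-1)L_i\}.$$
The set $C=\bigcap_i\bigcup_bC_{i,b}$ is compact.

Let $\xi\in\Lambda$, $n\ge0$ and $i\ge1$. Choose $b$ with $n+b+\lfloor\theta k_i\rfloor\equiv2^{i-1}L\pmod{L_i}$. For each $l$ in the definition of $C_{i,b}$ we have $n+l+\lfloor\theta k_i\rfloor=jL$ for some $j\ge1$ with $i(j)=i$. Hence $p^lq^{k_i-l}\xi\alpha^n=t_j\xi$, whose fractional part is at most $1/2$. So $\xi\alpha^n\bmod 1\in C_{i,b}$, and $\Lambda\subseteq Z(C)$.

**The size of $C$.** The $w_i$ multipliers defining $C_{i,b}$ are integers in $[q^{k_i},p^{k_i}]$. Consecutive multipliers $\tau<\tau'$ satisfy $\tau'/\tau\ge8$. Thus a component of $B(\tau)$ meets at most $\tau'/(2\tau)+2\le\frac34\tau'/\tau$ components of $B(\tau')$.

It follows that $C_{i,b}$ is covered by arcs of a common length $\rho_{i,b}\in[\frac12p^{-k_i},\frac12q^{-k_i}]$ and of total length at most $(3/4)^{w_i}$. For fixed $i$, the hypothesis on $f$ gives $f(\rho_{i,b})/\rho_{i,b}=e^{o(w_i)}$ as $w_i\to\infty$. So we can choose $w_i$ with
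$$\sum_{b<L_i}(3/4)^{w_i}\max\{1,\ f(\rho_{i,b})/\rho_{i,b}\}<1/i.$$
Then $|C|=\mathcal H^f(C)=0$. ∎

## 3. Codes

We use a version of the rational base number system of [AFS]. Let $A=\{0,\dots,p-1\}$ and $\kappa=(p-1)/(p-q)\ge1$, and let $\sigma$ be the left shift. For a bounded sequence $a=(a_i)_{i\ge0}$ of non-negative integers put
$$S_k(a)=\sum_{i<k}a_i\lambda^i,\qquad \pi(a)=\frac1p\sum_{i\ge0}a_i\lambda^i\in\Big[0,\frac{\max_i a_i}{p-q}\Big].$$
We also apply $S_k$ to words of length $k$. Its values lie in $\mathbb Z[1/p]$, so they can be reduced modulo any integer coprime to $p$.

Call $a$ a *code* of $\xi\in\mathbb R$ if
$$g_n:=\xi\alpha^n-\pi(\sigma^na)\in\mathbb Z\quad\text{for all }n\ge0.\tag{2}$$
Since $p\pi(a)=a_0+q\pi(\sigma a)$, this implies
$$qg_{n+1}=pg_n+a_n,\qquad q^kg_{n+k}=p^kg_n+p^{k-1}S_k(\sigma^na).\tag{3}$$
Conversely, if integers $g_n$ satisfy the first relation in (3), then (2) holds with $\xi=g_0+\pi(a)$.

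For a word $w$ of length $k$, define $c(w)\in\mathbb Z/p^k\mathbb Z$ by $q^kc(w)\equiv p^{k-1}S_k(w)\pmod{p^k}$.

**Lemma 5.**

*(a) Every real number has a code in $A^{\mathbb N}$.*

*(b) The integers $p^{k-1}S_k(w)$, $w\in A^k$, lie in $[0,p^{k+1})$ and are distinct modulo $p^k$. In particular, $c$ is injective on $A^k$.*

*(c) If $a$ is a code of $q^k\xi$, then for all $n\ge0$,*
$$\xi\alpha^n\equiv p^{-k}\big(c(a_n\dots a_{n+k-1})+\pi(\sigma^{n+k}a)\big)\pmod1.$$

*Proof.* (a) Fix $N$ and put $g_N=\lfloor\xi\alpha^N\rfloor$. For $n=N-1,\dots,0$, define $g_n\in\mathbb Z$ and $a_n\in A$ by the division $qg_{n+1}=pg_n+a_n$. The numbers $x_n=\xi\alpha^n-g_n$ satisfy $px_n=a_n+qx_{n+1}$, so they lie in $[0,\kappa]$ by downward induction. Each $g_n$ therefore takes finitely many values as $N$ varies. A diagonal argument gives infinite sequences with the same properties. Since $x_n$ is bounded, iterating the recursion gives $x_n=\pi(\sigma^na)$.

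(b) We have $p^{k-1}S_k(w)=\sum_{i<k}w_iq^ip^{k-1-i}\le\kappa(p^k-q^k)<p^{k+1}$. If $i$ is the last index at which $w$ and $w'$ differ, the two sums differ by $(w_i-w_i')q^ip^{k-1-i}\not\equiv0$ modulo $p^{k-i}$.

(c) By (2), $p^k\xi\alpha^n=q^k\xi\alpha^{n+k}=g_{n+k}+\pi(\sigma^{n+k}a)$. By (3), $g_{n+k}\equiv c(a_n\dots a_{n+k-1})\pmod{p^k}$. ∎

The following construction produces numbers with restricted codes. Let $T_0,T_1,\dots$ be non-empty, uniformly bounded sets of non-negative integers. For $t\in\prod_nT_n$ define
$$g_0=1,\qquad g_{n+1}=\lceil\alpha g_n\rceil+t_n,\qquad a_n=qg_{n+1}-pg_n\in qt_n+\{0,\dots,q-1\}.\tag{4}$$
Then $a$ is a code of $\xi(t):=1+\pi(a)>0$.

**Lemma 6.** *Suppose that $g_n$ determines $t_0,\dots,t_{n-1}$ for every $n$, and that $\inf_n\alpha^{-dn}\prod_{i<n}\#T_i>0$. Then the numbers $\xi(t)$ form a set of Hausdorff dimension at least $d$.*

*Proof.* Choose the $t_n$ independently and uniformly. Since $\xi(t)\alpha^n-g_n$ is uniformly bounded, an interval of length $\alpha^{-n}$ is compatible with boundedly many values of $g_n$. It therefore contains $\xi(t)$ with probability $O(\alpha^{-dn})$. Apply the mass distribution principle. ∎

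## 4. A q-adic entropy formula

We write $H$ for Shannon entropy, and $H_P$ when the probability measure $P$ needs to be named. For finite-valued variables, $H_P(W)$ and $H_P(W\mid W')$ are continuous concave functions of the joint law. We abbreviate $(a_i,\dots,a_j)$ to $a_i^j$, and $\max\{x,0\}$ to $x_+$. A divisor $r$ of $q$ is *unitary* if $\gcd(r,q/r)=1$.

**Proposition 7.** *Let $(a_i)_{i\in\mathbb Z}$ be a stationary ergodic $A$-valued process of entropy $h$. For every unitary divisor $r$ of $q$,*
$$\lim_{n\to\infty}\frac1nH\big(S_n(a)\bmod r^n\big)=\min\{h,\log r\}.$$

This is an adic analogue of theorems of Hochman [H] and of Jordan and Rapaport [JR]. The strategy of playing exponential separation against entropy growth under convolution is Hochman's. The induction over prime factors resembles Rapaport's induction over coordinates in [R]. The proof below does not use those results.

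*Proof.* Let $X=\sum_{i\ge0}a_i\lambda^i$, summed in $\mathbb Z_r=\varprojlim\mathbb Z/r^n\mathbb Z$. In this ring $\lambda/r$ is a unit. For $W\in\mathbb Z_r$, let $[W]_j$ be its least non-negative residue modulo $r^j$. Then $[X]_n=[S_n]_n$.

Let $\mathcal F_n$ be the σ-algebra generated by the $a_i$ with $i<n$. We have
$$X=S_n+\lambda^n\,X\circ\sigma^n.\tag{5}$$
So, given $\mathcal F_n$, the variables $[X]_{n+j}$ and $[X\circ\sigma^n]_j$ determine each other.

**Step 1: the limit exists.** Let $f_m=f_m^{(r)}$ be the entropy of $[X]_m$ under the conditional law $\mathbb P(\cdot\mid\mathcal F_0)$. This is a random variable. Put
$$\phi_j=f_{j+1}-f_j\in[0,\log r],\qquad d_j=\mathbb E\phi_j=H([X]_{j+1}\mid[X]_j,\mathcal F_0).$$
By (5) and stationarity, $\phi_j\circ\sigma^n$ is the conditional entropy of $[X]_{n+j+1}$ given $[X]_{n+j}$, computed under $\mathbb P(\cdot\mid\mathcal F_n)$. Concavity gives
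$$\phi_{n+j}\ge\mathbb E(\phi_j\circ\sigma^n\mid\mathcal F_0).\tag{6}$$
Hence $d_j$ is non-decreasing, with a limit $\delta=\delta(r)\le\log r$. Therefore $H([X]_n\mid\mathcal F_0)=n\delta+o(n)$.

The mutual information of $[X]_n$ and $\mathcal F_0$ is at most that of $a_0^{n-1}$ and $\mathcal F_0$. The latter is $H(a_0^{n-1})-nh=o(n)$. Thus
$$H([X]_n)=n\delta+o(n),\tag{7}$$
and in particular $\delta\le h$.

For fixed $j$, (6) also gives
$$\frac{f_m}m\ge\mathbb E\Big(\frac1m\sum_{n<m-j}\phi_j\circ\sigma^n\ \Big|\ \mathcal F_0\Big).$$
By the ergodic theorem, the right side tends to $d_j$ in $L^1$ as $m\to\infty$. Since $j$ is arbitrary,
$$\eta_m(r):=\mathbb E\big(\delta(r)-f_m^{(r)}/m\big)_+\longrightarrow0.\tag{8}$$

It remains to show that $\delta<h$ implies $\delta=\log r$. We use induction on $r$, the case $r=1$ being trivial. Assume $r>1$ and $\delta<h$. For a proper unitary divisor $r'$ of $r$, (7) gives $\delta(r')\le\delta<h$. By induction,
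$$\delta(r')=\log r'.\tag{9}$$

**Step 2: a limiting random measure.** Fix an integer $K\ge2$ with $r^K\ge p^2$, and put $c_0=(h-\delta)/(K-1)>0$. Fix also $m\ge1$.

For large $n$ let $U=S_n$ and $V=\lambda^nX\circ\sigma^n$, so that $X=U+V$. For $n\le j<Kn$, let $\mathcal G_j\subseteq\mathcal F_j$ be generated by $\mathcal F_0$, $[U]_j$ and $[V]_j$. Put
$$u_j=\frac{U-[U]_j}{r^j}\bmod r^m,\qquad v_j=\frac{V-[V]_j}{r^j}\bmod r^m.$$
Given $\mathcal G_j$, the elements $u_j$, $v_j$ and $u_j+v_j$ of $\mathbb Z/r^m\mathbb Z$ carry the same information as $[U]_{j+m}$, $[V]_{j+m}$ and $[X]_{j+m}$ respectively.

Choose $j$ uniformly from $\{n,\dots,Kn-1\}$, independently of the process. Let $\Theta_n$ be the conditional law of $(u_j,v_j)$ given $\mathcal G_j$. This is a random point of the compact simplex of probability measures on $(\mathbb Z/r^m\mathbb Z)^2$. Let $\Theta$ be a limit in distribution of a subsequence of $(\Theta_n)$, and let $u,v$ denote the two coordinates. We claim:

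* (a) $\mathbb EH_\Theta(u\bmod r)\ge c_0$;
* (b) $\mathbb EH_\Theta(u+v)\le m\delta$;
* (c) $\mathbb EH_\Theta(v)\le m\delta$;
* (d) $\mathbb EH_\Theta(v\mid u)\ge m\delta$;
* (e) $\mathbb E\big(\delta(r')-\frac1mH_\Theta(v\bmod r'^{\,m})\big)_+\le\eta_m(r')$ for every unitary divisor $r'$ of $r$, including $r$ itself.

All five functionals of $\Theta$ are continuous. It therefore suffices to prove the inequalities for $\Theta_n$ with an error $o(1)$.

(a) Since $r^{Kn}\ge p^{n+1}$, Lemma 5(b) shows that $[U]_{Kn}$ determines $a_0^{n-1}$. Also $[U]_n=[X]_n$, and $[V]_j$ is a function of $a_n^{Kn-1}$. By the chain rule and (7),
$$\begin{aligned}\sum_{j=n}^{Kn-1}H(u_j\bmod r\mid\mathcal G_j)&\ge H\big([U]_{Kn}\mid[U]_n,\,a_n^{Kn-1},\,\mathcal F_0\big)\\&\ge H\big(a_0^{n-1}\mid a_n^{Kn-1},\mathcal F_0\big)-H([X]_n)\\&\ge Knh-H(a_n^{Kn-1})-H([X]_n)\\&=(h-\delta)n+o(n).\end{aligned}$$
Divide by $(K-1)n$.

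(b) We have $H(u_j+v_j\mid\mathcal G_j)\le H([X]_{j+m}\mid[X]_j,\mathcal F_0)=d_j+\dots+d_{j+m-1}\le m\delta$.

(c) We have
$$H(v_j\mid\mathcal G_j)\le H([V]_{j+m}\mid[V]_j)=H([X]_{j-n+m})-H([X]_{j-n}).$$
The sum over $j$ telescopes. It is at most $mH([X]_{(K-1)n+m})=m\delta(K-1)n+o(n)$.

(d) Since $U$ is $\mathcal F_n$-measurable,
$$H(v_j\mid u_j,\mathcal G_j)\ge H([V]_{j+m}\mid[V]_j,\mathcal F_n)=d_{j-n}+\dots+d_{j-n+m-1}.$$
The average of the right side over $j$ tends to $m\delta$.

(e) Modulo $r^m$, the variable $v_j$ is the sum of an $\mathcal F_j$-measurable term and $(\lambda/r)^jX\circ\sigma^j$, and $\lambda/r$ is a unit. So the entropy of $v_j\bmod r'^{\,m}$ under $\mathbb P(\cdot\mid\mathcal F_j)$ equals $f_m^{(r')}\circ\sigma^j$. By concavity, its entropy under $\mathbb P(\cdot\mid\mathcal G_j)$ is at least $\mathbb E(f_m^{(r')}\circ\sigma^j\mid\mathcal G_j)$. Jensen's inequality now gives (e).

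**Step 3: translation invariance.** We always have
$$H_\Theta(v\mid u)=H_\Theta(u+v\mid u)\le\min\{H_\Theta(v),H_\Theta(u+v)\}.$$
By (b), (c) and (d), these four entropies are almost surely equal. So under $\Theta$, the variable $u$ is independent of $v$, and it is also independent of $u+v$. For every $x$ in the support of $u$, it follows that $x+v$ has the same law as $u+v$. Hence the law of $v$ is invariant under translation by $x-x'$, for all $x,x'$ in the support of $u$.

Let $\mathcal E$ be the event that $u\bmod r$ is not constant under $\Theta$. By (a), $\mathbb P(\mathcal E)\ge c_0/\log r$.

On $\mathcal E$, the law of $v$ is invariant under some $t\not\equiv0\pmod r$. Choose a prime power $Q$ exactly dividing $r$ with $Q\nmid t$, and put $r'=r/Q$. The subgroup $\Gamma$ of $\mathbb Z/r^m\mathbb Z$ generated by $r'^{\,m}t$ has order at least $Q^{m-1}$. It preserves the law of $v$, and it reduces to zero modulo $r'^{\,m}$. Therefore
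$$H_\Theta(v)=\log\#\Gamma+H_\Theta(v\bmod\Gamma)\ge(m-1)\log Q+H_\Theta(v\bmod r'^{\,m}).\tag{10}$$

Let $\Delta$ be the sum, over all unitary divisors of $r$, of the positive parts appearing in (e). Then $H_\Theta(v)/m\ge\delta-\Delta$ always. On $\mathcal E$, (9) and (10) give
$$H_\Theta(v)/m\ge\log r-(\log r)/m-\Delta.$$
Take expectations and use (c) and (e):
$$\delta\ \ge\ \delta+\frac{c_0}{\log r}(\log r-\delta)-\frac{\log r}m-\sum_{r'}\eta_m(r').$$
The constant $c_0$ does not depend on $m$. Letting $m\to\infty$ and using (8), we obtain $\delta=\log r$. ∎

A *subshift* is a non-empty closed set $Y\subseteq A^{\mathbb N}$ with $\sigma Y\subseteq Y$. Let $\mathcal L_n(Y)$ be its set of words of length $n$, and $h(Y)$ its topological entropy. Let $R(Y)$ be the set of real numbers that have a code in $Y$.

**Proposition 8.** *For every subshift $Y$,*
$$\dim_PR(Y)\le\frac{(h(Y)-\log q)_+}{\log\alpha}.$$

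The passage from a single fibre to an invariant measure in the proof follows an idea of Furstenberg [Fu].

*Proof.* Put
$$M_n=\max_z\#\{w\in\mathcal L_n(Y):S_n(w)\equiv z\pmod{q^n}\},\qquad\gamma=\limsup_n\frac{\log M_n}n.$$
Consider the numbers $\xi$ that have a code $a\in Y$ with a given value of $g_0$. By (3), $S_n(a)\equiv-pg_0\pmod{q^n}$. Since $\xi=g_0+\pi(a)$, these numbers are covered by $M_n$ intervals of length $\kappa\lambda^n$. They thus form a set of upper box dimension at most $\gamma/\log\alpha$. There are countably many values of $g_0$, so it suffices to prove that $\gamma\le(h(Y)-\log q)_+$.

For each $n$, choose a residue $z$ attaining $M_n$, and extend each of the $M_n$ words to a point of $Y$. Let $\nu_n$ be the uniform measure on these points, and let $\mu_n=\frac1n\sum_{i<n}\sigma^i\nu_n$. Pass to a subsequence along which $(\log M_n)/n\to\gamma$ and $\mu_n\to\mu$ weakly. Then $\mu$ is an invariant measure on $Y$.

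Fix $k$. The function
$$F_k(\nu)=H_\nu\big(a_0^{k-1}\mid S_k\bmod q^k\big)$$
is non-negative, continuous and concave. For $i+k\le n$ we have, $\nu_n$-almost surely,
$$S_i(a)+\lambda^iS_k(\sigma^ia)\equiv z\pmod{q^{i+k}}.$$
So $a_0^{i-1}$ determines $S_k(\sigma^ia)\bmod q^k$. Writing $H_i=H_{\nu_n}(a_0^{i-1})$, we get $H_{i+k}-H_i\le F_k(\sigma^i\nu_n)$.

Sum this over $0\le i\le n-k$. Since $H_0=0$, $H_n=\log M_n$ and $0\le H_{i+1}-H_i\le\log p$, we obtain
$$k\log M_n-2k^2\log p\le nF_k(\mu_n).$$
Hence $F_k(\mu)\ge k\gamma$ for every $k$.

Let $\mu=\int\mu_\omega\,d\omega$ be the ergodic decomposition. By concavity,
$$k\gamma\le F_k(\mu)\le H_\mu(a_0^{k-1})-\int H_{\mu_\omega}(S_k\bmod q^k)\,d\omega.$$
Divide by $k$ and let $k\to\infty$. Apply Proposition 7, with $r=q$, to the natural extension of each $\mu_\omega$. Bounded convergence and the identity $h(\mu)=\int h(\mu_\omega)\,d\omega$ give
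$$\gamma\le\int\big(h(\mu_\omega)-\min\{h(\mu_\omega),\log q\}\big)\,d\omega\le(h(Y)-\log q)_+.\qquad∎$$

## 5. Proofs of Theorems 2 and 3

For $W\subseteq A^k$, let $Y_W$ be the set of sequences all of whose factors of length $k$ lie in $W$. If non-empty, it is a subshift with $h(Y_W)\le\frac1k\log\#W$. There are only countably many such subshifts.

### Theorem 2: upper bound

We use the following case of [JR, Theorem 1.1].

> Consider finitely many maps $x\mapsto\lambda x+b_i$ of $\mathbb R$. Suppose there is $c>0$ such that, for every $k$, the compositions indexed by distinct words of length $k$ have translation parts at least $c^k$ apart. Then the image of any ergodic shift-invariant measure $\mu$ under the coding map is exact dimensional, with dimension $\min\{1,h(\mu)/\log(1/\lambda)\}$.

The maps $x\mapsto(qx+a)/p$, $a\in A$, have coding map $\pi$. By Lemma 5(b), they satisfy the hypothesis with $c=1/p$.

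Let $\xi\in E_s$, and put
$$Y=\{a\in A^{\mathbb N}:\pi(\sigma^na)\bmod1\in\Omega(\xi)\text{ for all }n\ge 0\}.$$
By Lemma 5(a) and (2), $Y$ is a subshift containing a code of $\xi$. If $\mu$ is an ergodic measure on $Y$, then $\pi\mu$ is carried by a set of Hausdorff dimension at most $s<1$. The quoted theorem gives $h(\mu)\le s\log\alpha$. By the variational principle, $h(Y)\le s\log\alpha$.

Fix $\varepsilon>0$. For large $k$ and $W=\mathcal L_k(Y)$, we have $Y\subseteq Y_W$ and $h(Y_W)\le(s+\varepsilon)\log\alpha$. So $E_s$ is covered by the countably many sets $R(Y_W)$ for which $h(Y_W)\le(s+\varepsilon)\log\alpha$. Proposition 8 gives $\dim_PE_s\le(s+\varepsilon-\theta)_+$. Let $\varepsilon\to0$.

### Theorem 2: lower bound

We may assume $\theta<s<1$. Then $\alpha>q$, so $b=\lfloor\alpha\rfloor\ge2$. Define $\beta$ by $b^\beta=\alpha^{s-\theta}$. Since $\alpha^{s-\theta}<\alpha/q\le b$, we have $0<\beta<1$.

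Let $e_n=\lfloor(n+1)\beta\rfloor-\lfloor n\beta\rfloor\in\{0,1\}$. Apply construction (4) with $T_n=\{0,\dots,b-1\}$ if $e_n=1$, and $T_n=\{0\}$ otherwise.

All digits $a_n$ are at most $qb-1$, so they lie in $A$. By (3) and Lemma 5(b), $g_n$ determines $a_0^{n-1}$, and hence determines $t_i=\lfloor a_i/q\rfloor$ for $i<n$. Also $\prod_{i<n}\#T_i=b^{\lfloor n\beta\rfloor}$. By Lemma 6, the set $\Lambda$ of all $\xi(t)$ has Hausdorff dimension at least $s-\theta$.

The factor $e_n\dots e_{n+k-1}$ depends only on the position of $n\beta\bmod 1$ among the points $0,-\beta,\dots,-k\beta$ of $\mathbb T$. So there are at most $k+1$ such factors, and each contains at most $\beta k+1$ ones. All our codes together therefore have at most
$$(k+1)q^kb^{\beta k+1}=(k+1)b\,\alpha^{sk}$$
factors of length $k$.

The factor $a_n\dots a_{n+k-1}$ confines $\xi(t)\alpha^n\equiv\pi(\sigma^na)$ to a closed arc of length $\kappa\alpha^{-k}$. Hence the closure $C$ of $\bigcup_{\xi\in\Lambda}\Omega(\xi)$ has upper box dimension at most $s$, and $\Lambda\subseteq Z(C)\subseteq E_s$.

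Together with the upper bound, this gives $\dim_HZ(C)=\dim_HE_s=\dim_PE_s=s-\theta$. The upper bound for smaller values of $s$ then forces $\dim_HC=s$. ∎

### Theorem 3

**Part (i).** Construction (4) with all $T_n=\{0\}$ gives $\xi'>0$ with a code in $\{0,\dots,q-1\}^{\mathbb N}$. By Lemma 5(c), the orbit of $\xi'/q^k$ lies in at most $q^k$ arcs of length $\frac{q-1}{p-q}p^{-k}$.

**Part (ii), upper bound.** Let $k\ge2q$. Use (4) with $T_n=\{0,2q\}$ if $k\mid n$, and $T_n=\{0\}$ otherwise. If $g'-g\ge2q$, then
$$\lceil\alpha g'\rceil-\lceil\alpha g\rceil>\alpha(g'-g)-1\ge g'-g+1.$$
So gaps of size at least $2q$ grow to at least $4q$ after $k$ applications of $g\mapsto\lceil\alpha g\rceil$. Adding $0$ or $2q$ then leaves gaps of size at least $2q$. By induction, distinct choices of $t_0,\dots,t_{n-1}$ give values of $g_n$ at least $2q$ apart. By Lemma 6, the numbers $\xi(t)$ form a set of positive dimension.

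Among any $k$ consecutive $t_n$, at most one is non-zero. So the codes have at most $(k+1)q^k$ factors of length $k$, and their digits are less than $2q^2+q$. By Lemma 5(c), the orbits of all the numbers $\xi(t)/q^k$ lie in one union of at most $(k+1)q^k$ arcs, each of length $O(p^{-k})$.

For large $N$, take the largest $k$ with $(k+1)q^k\le N$. Then $q^k\gg N/\log N$, and
$$\operatorname{conf}(N)\ll k\,(q^k)^{-1/\theta}\ll N^{-1/\theta}(\log N)^{1+1/\theta}.$$

**Part (ii), lower bound.** Let $S$ be a union of at most $N$ arcs, which we may take to be disjoint, with $\dim_HZ(S)>0$. Let $W$ be the set of $w\in A^k$ for which the arc $p^{-k}(c(w)+[0,\kappa])$ meets $S$. Since $c$ is injective on $A^k$,
$$\#W\le|S|p^k+(\kappa+1)N.$$
By Lemma 5(a) and (c), $q^kZ(S)\subseteq R(Y_W)$. Proposition 8 then forces $h(Y_W)>\log q$, so $\#W>q^k$.

Take the least $k$ with $q^k\ge2(\kappa+1)N$. Then
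$$|S|>\tfrac12(q/p)^k=\tfrac12(q^k)^{-1/\theta}\gg N^{-1/\theta}.\qquad∎$$

## 6. Proof of Theorem 4

### Upper bound

We use the following theorem of Mykkeltveit [My]; see [CHP] for this formulation over an arbitrary alphabet.

> For every $k$ there is an explicitly constructed set $W_k\subseteq A^k$, containing exactly one word from each class under cyclic rotation, such that every infinite sequence over $A$ has a factor in $W_k$.

Counting the rotation classes gives $\#W_k=\frac1k\sum_{d\mid k}\varphi(d)p^{k/d}=(1+o(1))p^k/k$.

Define $\Phi:\mathbb T\to A^k$ by
$$\Phi(x)_l=\big\lfloor p\{p^lq^{k-1-l}x\}\big\rfloor\qquad(0\le l<k),$$
and let $U_k=\Phi^{-1}(W_k)$. The map $\Phi$ is constant on the half-open arcs cut out by at most $\sum_lp^{l+1}q^{k-1-l}<p^{k+1}$ points. So $U_k$ is a union of fewer than $p^{k+1}$ arcs.

Next, $\Phi$ is injective on each coset of $p^{-k}\mathbb Z/\mathbb Z$. Indeed, write a non-zero difference as $x-x'=cp^{j-k}$ with $p\nmid c$ and $0\le j<k$. For $l=k-1-j$ we have $p^lq^{k-1-l}(x-x')=q^jc/p$. This is a non-integral multiple of $1/p$, so $\Phi(x)_l\ne\Phi(x')_l$.

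Each coset has $p^k$ points, so it is mapped bijectively onto $A^k$. Every fibre of $\Phi$ therefore has measure $p^{-k}$, and $|U_k|=(1+o(1))/k$.

Finally, by (1),
$$\Phi(\xi\alpha^n)=y_n\dots y_{n+k-1},\qquad\text{where } y_n=\lfloor p\{q^{k-1}\xi\alpha^n\}\rfloor.$$
The sequence $(y_n)$ has a factor in $W_k$, so every orbit meets $U_k$. Taking $k=\lfloor\log N/\log p\rfloor-1$ proves the upper bound.

### Lower bound

We use the method of Peres and Schlag [PS]. Let $N$ be large, and let $U$ be a union of at most $N$ arcs. Put
$$K=\Big\lceil\frac{\log(2N\log^3N)}{\log\alpha}\Big\rceil,\qquad\epsilon=\Big(1+\frac1{\log N}\Big)\Big(|U|+\frac2{\log^2N}\Big).$$
We show that $\epsilon\le1/(e(K+1))$ implies $Z(\mathbb T\setminus U)\ne\emptyset$. Since $K\sim\log N/\log\alpha$, this proves the lower bound.

Let $\rho_n$ be the largest integer power of 2 not exceeding $\alpha^{-n}/(N\log^2N)$. Let $B_n$ be the union of the half-open dyadic intervals of length $\rho_n$ whose closure contains some $\xi$ with $\xi\alpha^n\bmod1\in U$. Modulo 1, the set $\alpha^nB_n$ lies in a set of measure at most $|U|+2/\log^2N$. Therefore
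$$|I\cap B_n|\le\epsilon|I|\quad\text{for every interval $I$ with }|I|\ge\alpha^{-n}\log N.\tag{11}$$

For $n\in\mathbb Z$ put $G_n=[1,N+1)\setminus\bigcup_{0\le j<n}B_j$. For $n\ge0$, the set $G_{n-K}$ is a disjoint union of intervals to which (11) applies. Indeed, it equals $[1,N+1)$ if $n\le K$, and otherwise it is a union of dyadic intervals of length $\rho_{n-K}\ge\alpha^{-n}\log N$. Hence
$$|G_n|-|G_{n+1}|\le|G_{n-K}\cap B_n|\le\epsilon|G_{n-K}|.$$

We claim that $|G_{n+1}|\ge\frac K{K+1}|G_n|$ for all $n$. This is trivial for $n<0$. If it holds for all smaller indices, then $|G_{n-K}|\le(1+1/K)^K|G_n|\le e|G_n|$. So $|G_n|-|G_{n+1}|\le|G_n|/(K+1)$, which proves the claim.

All the sets $G_n$ are thus non-empty, and there is a point $\xi\in\bigcap_n\overline{G_n}$. For each $n\ge0$, this point lies in the closure of a dyadic interval of length $\rho_n$ that was not put into $B_n$. Hence $\xi\alpha^n\bmod1\notin U$ for all $n\ge0$. ∎
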